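# The image of the Miura map for $\mathcal W$-superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakatsuka proved that the Miura map of an affine $\mathcal W$-superalgebra is injective at every level. We determine its image at every level, as an intersection of subalgebras attached to small Levi subalgebras. We deduce that the image is the joint kernel of the screening operators whenever $V^k(\mathfrak g)$ is simple, except possibly for $D(2,1;\sigma)$ with $\sigma\notin\mathbb Q$. For Lie algebras this includes all rational $k<-h^\vee$. We also obtain a Harish-Chandra theorem for the centre of affine $\mathfrak{gl}(m|n)$ at the critical level.

## 1. Results

### Notation

Let $\mathfrak g$ be a simple Lie algebra, a basic classical Lie superalgebra, or $\mathfrak{gl}(m|n)$, with a nondegenerate even invariant form $(\,,)$. Let $f$ be an even nilpotent element, possibly $0$. Let $\Gamma:\mathfrak g=\bigoplus\mathfrak g_j$ be a good grading for $f$, defined by an element of a Cartan subalgebra $\mathfrak h$.

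Choose simple roots $\Pi$ of nonnegative degree, and let $\Pi_0$ be those of degree $0$. We regard the root system $\Delta$ as a subset of $\mathbb Z^\Pi$, which grades $\mathfrak g$. For $I\subset\Pi$, let $\mathfrak l_I$ be the Levi subalgebra with roots $\Delta_I=\Delta\cap\mathbb Z^I$. Write $\mathfrak n=\mathfrak n_I\oplus\mathfrak u_I$ with $\mathfrak n_I=\mathfrak n\cap\mathfrak l_I$, and $\mathfrak p_I^-=\mathfrak l_I+\mathfrak n^-$. Thus $\mathfrak g_0=\mathfrak l_{\Pi_0}$ and $\mathfrak g_+=\mathfrak u_{\Pi_0}$. Put $\mathfrak n_0=\mathfrak n_{\Pi_0}$.

Put $t=k+h^\vee$. Let $V_I$ be the universal affine vertex superalgebra of $\mathfrak l_I$ at level $t(\,,)-\frac12\mathrm{Kil}_{\mathfrak l_I}$, where $\mathrm{Kil}$ is the Killing form. Then $V_\Pi=V^k(\mathfrak g)$; for $\mathfrak{gl}(m|n)$ this is our definition. The algebra $V_\emptyset=\pi$ is the Heisenberg algebra. With $\Phi=\Phi(\mathfrak g_{1/2})$ the neutral free fields, the Miura map is
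$$\mu:\mathcal W=\mathcal W^k(\mathfrak g,f;\Gamma)\longrightarrow B=V_{\Pi_0}\otimes\Phi .$$

### Previous results

Nakatsuka [N] proved that $\mu$ is always injective. This extended results of Frenkel, Arakawa and De Sole–Kac–Valeri for Lie algebras (see [A, DKV]), and of Genra for generic $k$.

For $t\ne0$, Genra [G1] defined screening operators $Q_i$ on $B$, for $i\in\Pi\setminus\Pi_0$. He proved that $\mu(\mathcal W)$ equals $K=\bigcap\ker Q_i$ for *generic* $k$, generalizing Feigin–Frenkel [FF]. For Lie algebras, Wakimoto resolutions give screening descriptions at generic or irrational levels [ACL, G2, FN].

For principal nilpotents in Lie algebras, descriptions by intersections of rank one subalgebras appear in [FF] (generic and critical level), [BFN] (an integral form) and [DL] (critical level). I claim no novelty for that case of Theorem A. I know of no earlier description of the image at all levels for general $(\mathfrak g,f)$.

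The critical-level centre was determined for $\mathfrak{gl}(1|1)$ in [MM] and for $\mathfrak{gl}(n|1)$ in [AFN].

### New results

Call a family $\mathcal I$ of subsets of $\Pi$ **covering** if its union is $\Pi$ and each simple root of $\mathfrak g_{\bar0}$ lies in some $\Delta_I$ with $I\in\mathcal I$. For $\mathfrak{psl}(2|2)$ we also require $\Pi\in\mathcal I$. For a Lie algebra, the singletons form a covering family.

For $I\supset\Pi_0$, let $\mathcal W_I$ be the BRST reduction of $V_I\otimes\Phi$ with respect to $\mathfrak l_I\cap\mathfrak g_+$. Let $D$ be the $\beta\gamma$–$bc$ system on $N_0=\exp\mathfrak n_0$. For any $I$, let $\mathcal W'_I$ be the reduction of $V_I\otimes D\otimes\Phi$ with respect to $\mathfrak n_I$. Precise definitions are in §3.

**Theorem A.** *Let $k\in\mathbb C$ be arbitrary. The Miura maps $\mathcal W_I\to B$ and $\mathcal W'_I\to\pi\otimes D\otimes\Phi$ are injective. Let $\mathcal I$ be a covering family.*

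1. *If all members of $\mathcal I$ contain $\Pi_0$, then $\mu(\mathcal W)=\bigcap_{I\in\mathcal I}\mathcal W_I$.*
2. *In general, $\omega\mu(\mathcal W)=\bigcap_{I\in\mathcal I}\mathcal W'_I$, where $\omega:B\hookrightarrow\pi\otimes D\otimes\Phi$ is the Wakimoto embedding.*

*If $\mathfrak g\neq\mathfrak{psl}(2|2)$, one may take in (1) all $I\supset\Pi_0$ with $|I\setminus\Pi_0|\le2$. If moreover $\mathfrak g$ is a Lie algebra or $\Gamma$ is a $\mathbb Z$-grading, then $|I\setminus\Pi_0|\le1$ suffices.*

For example, at every level the principal $\mathcal W$-superalgebra of $\mathfrak{sl}(n+1|n)$ is an intersection of $2n-1$ algebras, each a principal $\mathcal W$-superalgebra of $\mathfrak{sl}(2|1)$ tensored with free fields.

For a non-isotropic root $\alpha$, put $t_\alpha=t/(\alpha,\alpha)$.

**Theorem B.** *Let $t\neq0$. Then $\mu(\mathcal W)=K$ in each of the following cases.*

* **(a)** *$t$ is not in the $\mathbb Q$-span of the numbers $(\alpha,\beta)$, $\alpha,\beta\in\Delta$.*
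* **(b)** *Every simple root of $\mathfrak g_{\bar0}$ is a multiple of an element of $\Pi$. For each non-isotropic $\alpha\in\Pi\setminus\Pi_0$, either $t_\alpha\notin\mathbb Q_{>0}$, or $1/t_\alpha$ is an integer of the same parity as $\alpha$.*
* **(c)** *Every simple root of $\mathfrak g_{\bar0}$ lies in $\Pi$ or is a sum of two isotropic elements of $\Pi$. For all even roots $\alpha$, $t_\alpha\notin\mathbb Q_{>0}$.*

*Consequently, if $\mathfrak g$ is simple and is not $D(2,1;\sigma)$ with $\sigma\notin\mathbb Q$, then $\mu(\mathcal W)=K$ for all $f$ and $\Gamma$ whenever $V^k(\mathfrak g)$ is simple.*

For the principal nilpotent of $\mathfrak{sl}_2$, condition (b) is sharp. When $k+2=p/q>0$ in lowest terms with $p\ge2$, the kernel contains a singlet algebra, which is larger than the Virasoro algebra [Ad, TW]. I do not prove a converse in higher rank.

Now let $t=0$, and let $\mathfrak z_I$ be the centre of $V_I$. Order PBW monomials as $\mathfrak n,\mathfrak h,\mathfrak n^-$ from left to right. Let $\mathrm{hc}:V_I\to\pi$ delete the monomials that contain a root vector.

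**Theorem C.** *Let $t=0$ and $\mathfrak g\ne\mathfrak{psl}(n|n)$. For every covering family, $\mathrm{hc}$ is an isomorphism $\mathfrak z_\Pi\to\bigcap_{I\in\mathcal I}\mathrm{hc}(\mathfrak z_I)$.*

Section 6 makes this explicit for all $\mathfrak{gl}(m|n)$.

The proofs rest on a descent theorem for the Grothendieck–Springer map over a Slodowy slice. Reducing to rank one by checking regularity along divisors is a classical idea; compare [KNV].

## 2. Descent on arc spaces

For a superscheme $X$, write $\mathcal O(X)$ for its functions, $X_\infty$ for its arc space and $\bar X$ for its reduced scheme. Let $N=N_I\ltimes U_I$ and $G_+$ be the unipotent supergroups of the subalgebras above. Let $W$ be the Weyl group of $\mathfrak g_{\bar0}$.

Choose an $\mathfrak{sl}_2$-triple containing $f$ with $e\in\mathfrak g_1$, and put $S=f+\mathfrak g^e$. We use two known facts.

* **(S1)** The adjoint action gives an isomorphism $G_+\times S\cong f+\mathfrak g_{\ge-1/2}$ [N, §2.4].
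* **(S2)** The adjoint quotient $\chi:\bar S\to\mathfrak h/W$ is flat and surjective, with irreducible fibres [P, §5].

Define
$$Y_I=\{(n,s)\in N\times S:\mathrm{Ad}_ns\in\mathfrak p_I^-\},\qquad Z_I=Y_I\cap(U_I\times S).$$
Then $Y_I=N_I\times Z_I$ and $Z_\Pi=S$. For $I\subset I'$, the inclusion $Y_I\subset Y_{I'}$ induces a morphism $Z_I\to Z_{I'}$ over $S$. Put $Z=Z_\emptyset$, with maps $q_I:Z\to Z_I$ and $q=q_\Pi$.

By (S1), $N\times S\cong N_0\times\mathfrak g_{\ge-1/2}$, with $\mathrm{Ad}_ns=\mathrm{Ad}_{n_0}f+y$ in the coordinates $(n_0,y)$. Hence
$$Y_I\cong N_0\times(\mathfrak g_{\ge-1/2}\cap\mathfrak p_I^-)$$
is an affine superspace, and $\bar Z_I$ is irreducible. In particular $Z\cong\mathfrak h\times M$ for an affine superspace $M$. The projection $\lambda:Z\to\mathfrak h$ is the $\mathfrak h$-component of $\mathrm{Ad}_ns$.

The scheme $Z_I$ is the zero fibre of a map $U_I\times S\to\mathfrak g/\mathfrak p_I^-$. The Jacobian of this map along $U_I$ is $-\mathrm{ad}(\mathrm{Ad}_ns)$ acting on $\mathfrak g/\mathfrak p_I^-\cong\mathfrak u_I$. Let $Z_I^\circ$ be the principal open subset where it is invertible. Then $Z_I^\circ\to S$ is étale. Computing eigenvalues gives, for $p\in\bar Z$,
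$$q_I(p)\in Z_I^\circ\iff\alpha(\lambda(p))\ne0\ \text{ for all }\alpha\in\Delta\setminus\Delta_I. \tag{1}$$
In particular $Z^\circ=\mathfrak h^\circ\times M$, where $\mathfrak h^\circ$ is the complement of all root hyperplanes.

Write $S=\bar S\times\mathbb C^{0|d}$ and $\mathcal O(S_\infty)=\mathcal O(\bar S)\otimes R$. Here $R$ is the polynomial superalgebra in the odd coordinates and in the positive-order derivatives of all coordinates.

If $X$ is affine and étale over $S$, the unique infinitesimal lifting property gives $X\cong\bar X\times\mathbb C^{0|d}$ and $X_\infty\cong X\times_SS_\infty$. Both isomorphisms are natural in $X$. Thus, naturally in $X$,
$$\mathcal O(X_\infty)=\mathcal O(\bar X)\otimes R. \tag{2}$$

**Proposition 1.** *The pullbacks $\mathcal O(Z_{I,\infty})\to\mathcal O(Z_\infty)$ are injective. For a covering family,*
$$\bigcap_{I\in\mathcal I}\mathcal O(Z_{I,\infty})=\mathcal O(S_\infty).$$

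*Proof.* Restriction from $Z_{I,\infty}$ to $Z^\circ_{I,\infty}$ inverts an even function with nonzero reduction. Such a function is not a zero divisor in the polynomial superalgebra $\mathcal O(Y_{I,\infty})\supset\mathcal O(Z_{I,\infty})$. So this restriction is injective. The map $\bar Z^\circ\to\bar Z_I^\circ$ is étale, hence dominant. Injectivity now follows from (2).

For the second claim we may assume $\Pi\notin\mathcal I$, so that $\mathfrak g\ne\mathfrak{psl}(2|2)$. Use (2) and expand in a basis of $R$. It remains to prove a statement about ordinary varieties:

> If $F\in\mathcal O(\bar Z^\circ)$ is pulled back from $\mathcal O(\bar Z_I^\circ)$ for every $I\in\mathcal I$, then $F\in\mathcal O(\bar S)$.

*Step 1: $F$ is a rational function on $\bar S$.* By (S2), $T=\bar S\times_{\mathfrak h/W}\mathfrak h^\circ$ is irreducible. It is a Galois cover, with group $W$, of an open subset of $\bar S$.

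Suppose that $p=(n,s)$ and $p'=(n',s)$ in $\bar Z^\circ$ satisfy $\lambda(p')=w\lambda(p)$, with $w$ in the Weyl group $W_I$ of $(\mathfrak l_I)_{\bar0}$. The elements $\mathrm{Ad}_ns$ and $\mathrm{Ad}_{n'}s$ are conjugate to $\lambda(p)$ and $w\lambda(p)$ under the negative Borel subgroup. Since $\lambda(p)$ is regular, $n'\in\bar P_I^-n$, where $\bar P_I^-$ is the parabolic subgroup with Lie algebra $(\mathfrak p_I^-)_{\bar0}$. As $\bar P_I^-\cap\bar U_I=1$, we get $q_I(p)=q_I(p')$.

For $I=\emptyset$, this says that the étale map $(q,\lambda):\bar Z^\circ\to T$ is injective, hence an open embedding. For $I\in\mathcal I$, it says that $F\in\mathbb C(T)$ is $W_I$-invariant. These groups generate $W$, so $F\in\mathbb C(\bar S)$.

*Step 2: good points.* Call $\lambda\in\mathfrak h$ *good* if all roots vanishing at $\lambda$ lie in a single $\Delta_I$ with $I\in\mathcal I$. Regularity of a rational function can be checked after étale pullback. So by (1), $F$ is regular at $q(p)$ whenever $\lambda(p)$ is good.

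Every $\lambda$ lying on at most one root hyperplane has a good $W$-translate. This follows from three facts, read off from Kac's list of root systems:

* A non-isotropic root is conjugate to a multiple of a simple root of $\mathfrak g_{\bar0}$.
* The isotropic roots form one orbit up to sign, and $\Pi$ contains one if any exist.
* For $\mathfrak g\neq\mathfrak{psl}(2|2)$, roots defining the same hyperplane are proportional in $\mathbb Z^\Pi$.

*Step 3: $F$ has no poles.* Let $\psi\in\mathcal O(\bar S)$ be an irreducible polynomial. It suffices to find $p$ with $\lambda(p)$ good and $\psi(q(p))=0$.

If $\psi\circ q$ has a zero on $\mathfrak h^\circ\times\bar M$, we are done. Otherwise it is constant on each affine space $\{\lambda\}\times\bar M$ with $\lambda\in\mathfrak h^\circ$. Hence $\psi\circ q=\psi_0\circ\lambda$ for a nonconstant polynomial $\psi_0$ on $\mathfrak h$. This identity holds on $T$, so $\psi_0$ is $W$-invariant.

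The hypersurface $\psi_0=0$ contains a point lying on at most one root hyperplane. Being $W$-stable, it contains a good point $\lambda$. Any $p\in\{\lambda\}\times\bar M$ will do. ∎

## 3. BRST complexes with coefficients

Let $J\subset I\subset\Pi$ and $\mathfrak m=\mathfrak l_I\cap\mathfrak u_J$. Let $A$ be a free field algebra with an even linear map $a:\mathfrak u_J\to A$ such that $[a(x)_\lambda a(y)]=a([x,y])$. Let $\mathrm{Gh}(\mathfrak m)$ be the ghost system, with generators $\varphi_\alpha,\varphi^\alpha$ of cohomological degrees $-1,1$. Put
$$C_I^J=V_I\otimes\mathrm{Gh}(\mathfrak m)\otimes A,\qquad d=d_{\rm st}+\sum_\alpha d_\alpha,\qquad d_\alpha=(-1)^{\bar\alpha}\bigl(\varphi^\alpha a(e_\alpha)\bigr)_{(0)}.$$
Here $d_{\rm st}$ is the standard BRST differential on $V_I\otimes\mathrm{Gh}(\mathfrak m)$, and $\alpha$ runs over the roots of $\mathfrak m$.

Define the *depth*, with values in $\mathbb Z^\Pi$, to be $-\alpha$ on $e_\alpha$ and $\varphi_\alpha$, to be $\alpha$ on $\varphi^\alpha$, and to be $0$ on $\mathfrak h$ and $A$. Then $d_{\rm st}$ has depth $0$ and $d_\alpha$ has depth $\alpha$.

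Let $\hat x=x+\sum(-1)^{\bar\alpha}c_{x,\beta}^\alpha:\!\varphi_\alpha\varphi^\beta\!:$ be the usual corrected currents. Let $E_I^J$ be the subalgebra generated by the $\varphi^\alpha$ and the $\hat x$ with $x\in\mathfrak l_I\cap\mathfrak p_J^-$. It is freely generated and $d_{\rm st}$-stable [KW, §4]. We need two standard properties.

**(F1)** Let $C_+$ be generated by the $\varphi_\alpha$ and $d\varphi_\alpha=\pm(\hat e_\alpha+a(e_\alpha))$. Then $H(C_+)=\mathbb C$, and multiplication $C_+\otimes(E_I^J\otimes A)\to C_I^J$ is an isomorphism of complexes.

This is the decomposition of [KW, §4], and its proof works for our coefficients. The generators of $C_+$ span an acyclic Lie conformal superalgebra. If the generators of $V_I$ are given a large PBW degree, then $\hat x$ and $d\varphi_\alpha$ have leading terms $x$ and $\pm e_\alpha$. So multiplication is bijective.

**(F2)** For $I\subset I'$, the complex $E_I^J$ is the part of $E_{I'}^J$ with depth in $\mathbb Z^I$.

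The identification adds to $x\in\mathfrak l_I$ its ghost current on $\mathfrak l_{I'}\cap\mathfrak u_I$. That current has level $\frac12(\mathrm{Kil}_{\mathfrak l_{I'}}-\mathrm{Kil}_{\mathfrak l_I})$, as required. Depths in $E_{I'}^J$ have nonnegative coefficients outside $J$. Hence the projection $E_{I'}^J\otimes A\to E_I^J\otimes A$ is a morphism of differential vertex superalgebras.

Put $\mathcal W_I^J=H^0(C_I^J)$. By (F1), this is the kernel of $d$ on the degree zero part of $E_I^J\otimes A$. By (F2), there are Miura maps
$$\mathcal W_{I'}^J\to\mathcal W_I^J\to\mathcal W_J^J=V_J\otimes A.$$

We mainly use two coefficient systems.

* **$J=\Pi_0$.** Take $A=\Phi$ and $a=a_0$, where $a_0(e_\alpha)=(f,e_\alpha)+(-1)^{\bar\alpha}\Phi_\alpha$ and $\Phi_\alpha=0$ outside degree $\frac12$. This defines $\mathcal W_I=\mathcal W_I^{\Pi_0}$. For $I=\Pi$ we recover $\mathcal W$ and $\mu$.
* **$J=\emptyset$.** Take $A=D\otimes\Phi$. For $x\in\mathfrak n_0$, let $a(x)=x^L$ be the normally ordered left-invariant vector field. For $y\in\mathfrak g_+$, let $a(y)\in\mathcal O(N_0)\otimes\Phi$ be the function $n\mapsto a_0(\mathrm{Ad}_ny)$. This defines $\mathcal W'_I=\mathcal W_I^\emptyset$.

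In the second system $a$ preserves brackets. The only possible anomaly is in $[x^L{}_\lambda y^L]$. It would have a positive root weight and coefficients in $\mathcal O(N_{0,\infty})$, which has no positive root weights.

In both systems $d$ preserves the conformal *weight*. The weight is $1-j$ on $\mathfrak g_j$, and is $1-j$ and $j$ on $\varphi_\alpha$ and $\varphi^\alpha$ when $\alpha$ has degree $j$. It is $\frac12$ on $\Phi_\alpha$, $0$ on $\mathcal O(N_0)$ and $1$ on $x^L$. Write $X[r]$ for the weight $r$ subspace of $X$.

**Proposition 2.** *In both systems the maps $\mathcal W_I^J\to V_J\otimes A$ are injective. If $\mathcal I$ is covering and its members contain $J$, then*
$$\dim\Bigl(\bigcap_{I\in\mathcal I}\mathcal W_I^J\Bigr)[r]\le\dim\mathcal W[r]<\infty .$$

*Proof.* Use Li's filtration by the number of derivatives. It is preserved by $d$ and is finite on each weight space of $E_I^J\otimes A$.

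The algebra $\mathrm{gr}(E_\Pi^J\otimes A)$ maps isomorphically onto the quotient of $\mathrm{gr}\,C_\Pi^J$ by the differential ideal generated by the $\varphi_\alpha$ and $d\varphi_\alpha$. So it is the Chevalley–Eilenberg complex of $\mathfrak u_J[z]$ with coefficients in $\mathcal O(X_\infty)$. Here $X$ is the zero fibre of the moment map with components $e_\alpha+a(e_\alpha)$.

We compute $X$, identifying $\mathfrak g$ with $\mathfrak g^*$ by $x\mapsto-(x,\cdot)$. For $J=\Pi_0$, the equations eliminate the variables $\Phi_\alpha$ and give $X=f+\mathfrak g_{\ge-1/2}$. For $J=\emptyset$, they also eliminate the $x^L$ and give
$$X=\{(x,n)\in\mathfrak g\times N_0:\mathrm{Ad}_nx\in f+\mathfrak g_{\ge-1/2}\}.$$
An element $u\in N$ with image $u_0\in N/G_+=N_0$ acts by $(x,n)\mapsto(\mathrm{Ad}_ux,nu_0^{-1})$. In both cases (S1) gives an equivariant isomorphism $X\cong U_J\times S$ with $x=\mathrm{Ad}_us$.

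By (F2), passing from $\Pi$ to $I$ imposes the condition $x\in\mathfrak p_I^-$ and replaces $U_J$ by $N_I\cap U_J$. The resulting space is $(N_I\cap U_J)\times Z_I$. Symbols of cocycles are invariant functions on its arc space, so
$$\mathrm{gr}\,\mathcal W_I^J\subset\mathcal O(Z_{I,\infty}).$$

On symbols, the Miura map is the pullback along $Z_J\to Z_I$. This is injective by Proposition 1. Hence the Miura map is injective, and every element of its image has its symbol in $\mathcal O(Z_{I,\infty})$. By Proposition 1 again, every element of the intersection has its symbol in $\mathcal O(S_\infty)$.

The differential algebra $\mathcal O(S_\infty)$ has one free generator of weight $1+j$ for each basis vector of $\mathfrak g^e\cap\mathfrak g_j$. By [KW, Theorem 4.1], $\mathcal W$ is freely generated by fields of the same weights and parities. (That proof applies equally to $\mathfrak{gl}(m|n)$.) The bound follows. ∎

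**Proof of Theorem A, except (2).** The injective map $\mu$ factors through each $\mathcal W_I$. So Proposition 2 gives (1).

It remains to check the stated families. For $j>1$, goodness gives $\mathfrak g_{-j}=[f,\mathfrak g_{1-j}]$. The even part of this space lies in $[\mathfrak n^-_{\bar0},\mathfrak n^-_{\bar0}]$. So simple roots of $\mathfrak g_{\bar0}$ have degree at most $1$. Each therefore involves at most two elements of $\Pi\setminus\Pi_0$, and at most one if $\Gamma$ is integral. For Lie algebras each lies in $\Pi$. ∎

## 4. Screening operators and the Wakimoto embedding

Fix one of the two coefficient systems and put $E=E_\Pi^J$. The *$J$-height* of a depth is the sum of its coefficients outside $J$. The $J$-height zero part of $E$ is $V_J$. The $J$-height one part $E_{(1)}$ lies in cohomological degrees $0$ and $1$.

For $i\in\Pi\setminus J$, define
$$Q_i:V_J\otimes A\to H^1(E_{(1)},d_{\rm st})\otimes A,\qquad Q_iv=\sum_{\alpha\in i+\mathbb Z^J}[d_\alpha v].$$
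Let $K^J$ be the joint kernel. By definition,

> $v\in K^J$ if and only if $v$ is the $J$-height zero part of a degree zero element of $E\otimes A$ that is a cocycle modulo $J$-height $\ge2$.

In particular $\mu(\mathcal W)\subset K^{\Pi_0}$.

For $t\ne0$ and $J=\Pi_0$, these are Genra's operators, so $K^{\Pi_0}=K$. To see this, let $L$ be the Sugawara vector of $V_J$, and let $\alpha$ have $J$-height one. The formulas for $d_{\rm st}$ and $L_{-1}$ in [G1, §§2.2, 3.1] show that $d_{\rm st}\hat e_{-\alpha}$ is a nonzero multiple of $t(\partial-L_{-1})\varphi^\alpha$. These relations eliminate the derivatives of the $\varphi^\alpha$. Thus $H^1(E_{(1)})$ is the $V_J$-module induced from the span of these $\varphi^\alpha$, with $\partial=L_{-1}$. Skew-symmetry then gives $Y(\varphi^\alpha,z)v=\pm e^{zL_{-1}}Y(v,-z)\varphi^\alpha$, which is Genra's definition of the screening current.

The next lemma is a BRST form of the Wakimoto construction; compare [ACL, G2].

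**Lemma 3.** *At every level there is a weight-preserving isomorphism of vertex superalgebras $\omega:B\to\mathcal W'_{\Pi_0}\subset\pi\otimes D\otimes\Phi$ such that $\omega\mu(\mathcal W)\subset\mathcal W'_\Pi$ and $\omega(K^{\Pi_0})\subset K^\emptyset$.*

*Proof.* Put $E=E_\Pi^{\Pi_0}$, $A=D\otimes\Phi$ and $\mathcal O=\mathcal O(N_{0,\infty})\subset D$. Consider the subcomplex
$$\tilde C=E\otimes\mathrm{Gh}(\mathfrak n_0)\otimes A\subset C_\Pi^\emptyset .$$
Its differential is $d'+d''$. Here $d'$ is the BRST differential of $\mathfrak g_+$ with coefficients in $A$, and $d''$ is that of $\mathfrak n_0$ acting on $E\otimes A$ by the currents $\hat x+x^L$.

The argument for (F1) gives
$$\tilde C\cong C_+^0\otimes(E_\Pi^\emptyset\otimes A), \tag{3}$$
where $C_+^0$ is generated by $\varphi_\alpha$ and $d\varphi_\alpha$ for the roots $\alpha$ of $\mathfrak n_0$. The factor $C_+^0$ has cohomology $\mathbb C$ and $\Pi_0$-height zero.

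The action of $\mathfrak n_0[z]$ on $E$ is locally nilpotent, because the weight spaces of $E$ are finite-dimensional and of nonnegative weight. So it integrates to $N_{0,\infty}$. Evaluation at the identity is therefore an isomorphism of vertex superalgebras
$$(E\otimes\mathcal O\otimes\Phi)^{\mathfrak n_0[z]}\to E\otimes\Phi,$$
with inverse $\rho(v)=(n\mapsto n^{-1}v)$.

The operator $d'$ commutes with $\mathfrak n_0[z]$, and $d''$ kills the invariants. Evaluation sends $a(y)$ to $a_0(y)$ for $y\in\mathfrak g_+$. Hence $\rho:E\otimes\Phi\to\tilde C$ is a chain map. It preserves weight and $\Pi_0$-height. Modulo $\Pi_0$-height $\ge1$, it induces
$$\omega:B\to H^0(C_{\Pi_0}^\emptyset)=\mathcal W'_{\Pi_0}.$$

The algebra $D$ is freely generated by the coordinates of $N_0$ and the $x^L$. Repeat the argument for (F1), now giving the $x^L$ a large PBW degree. This yields $C_{\Pi_0}^\emptyset\cong C_+^0\otimes C'$, where $C'$ is generated by $B$, $\mathcal O$ and the $\varphi^\alpha$. Since $H^0(C')=(B\otimes\mathcal O)^{\mathfrak n_0[z]}=\rho(B)$, the map $\omega$ is bijective.

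Suppose that $v\in B$ extends to a cocycle modulo $\Pi_0$-height $\ge2$. Apply $\rho$ and then (3). We obtain an element of $E_\Pi^\emptyset\otimes A$ with depth zero part $\omega(v)$ that is a cocycle modulo $\Pi_0$-height $\ge2$. On this complex the $\emptyset$-height is at least the $\Pi_0$-height, so $\omega(v)\in K^\emptyset$. The same argument without truncation gives $\omega\mu(\mathcal W)\subset\mathcal W'_\Pi$. ∎

**Proof of Theorem A(2).** We have $\omega\mu(\mathcal W)\subset\mathcal W'_\Pi\subset\bigcap_{I\in\mathcal I}\mathcal W'_I$. Proposition 2 forces equality. ∎

## 5. Proof of Theorem B

Assume $t\neq0$. In this section, height means $\emptyset$-height. Put
$$H_I=H(E_I^\emptyset,d_{\rm st})=H(V_I\otimes\mathrm{Gh}(\mathfrak n_I),d_{\rm st}).$$
Call $I$ **tame** if $H_I^1$ vanishes in heights $\ge2$.

**Lemma 4.** *If $I$ is tame, then $K^\emptyset\subset\mathcal W'_I$.*

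*Proof.* Let $v_0\in K^\emptyset$ be homogeneous in weight. Suppose we have found $v_1,\dots,v_{h-1}\in E_I^\emptyset\otimes A$, of heights $1,\dots,h-1$, such that $d(v_0+\dots+v_{h-1})$ lies in heights $\ge h$. This is possible for $h=2$ by the definition of $K^\emptyset$.

The height $h$ component of this coboundary is $d_{\rm st}$-closed. By tameness it equals $-d_{\rm st}v_h$ for some $v_h$ of height $h$ and the same weight. So the construction continues.

In cohomological degree zero, the generators of $E_I^\emptyset$ have weight $\ge1$. So the height is bounded in each weight, and $\sum v_h$ is a finite sum. It is a cocycle with Miura image $v_0$. ∎

The first tameness criterion is a form of Kostant's Casimir argument. For $\gamma=\sum_{\alpha\in\Pi}m_\alpha\alpha$, put
$$c(\gamma)=\tfrac12\Bigl((\gamma,\gamma)-\sum m_\alpha(\alpha,\alpha)\Bigr).$$

**Lemma 5.** *If $c(\gamma)/t\notin\mathbb Z_{>0}$ for all $\gamma\in\mathbb Z_{\ge0}^I$, then $I$ is tame.*

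*Proof.* Let $L$ be the sum of the Sugawara vector of $V_I$ and the ghost conformal vector for which $\varphi_\alpha,\varphi^\alpha$ have weights $1,0$. Call the eigenvalue of $L_0$ the *energy*. The energy zero subcomplex is the Chevalley–Eilenberg complex of $\mathfrak n_I$.

That subcomplex has no nonzero vector of degree $1$ and depth $0$. Hence the BRST current, which has energy $1$, is primary. So $L$ is a cocycle.

The class $[L]$ lies in the depth zero part of $H_I$, which is $\pi$. It has energy $2$, and its zero mode acts on $\pi$ as $\partial$. Since $t\ne0$, this forces $[L]=L^\pi+\partial h$, where $L^\pi$ is the standard conformal vector of $\pi$ and $h\in\mathfrak h$.

Suppose $H_I^1$ is nonzero in depth $\gamma$, and choose a class there of minimal energy $n\in\mathbb Z_{\ge0}$. It is a highest weight vector for $\pi$ of weight $-\gamma$, so
$$n=\frac{(\gamma,\gamma)}{2t}+\gamma(h).$$
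Applied to the classes $[\varphi^\alpha]$ with $\alpha\in I$, this gives $\alpha(h)=-(\alpha,\alpha)/2t$. Thus $n=c(\gamma)/t$, and the hypothesis forces $n=0$. The class then lies in $H^1(\mathfrak n_I)=(\mathfrak n_I/[\mathfrak n_I,\mathfrak n_I])^*$, which has height one. ∎

The second criterion uses a freeness argument in the style of [V].

**Lemma 6.** *Let $\alpha\in\Pi$ be non-isotropic. Suppose that $t_\alpha\notin\mathbb Q_{\ge0}$, or that $1/t_\alpha$ is an integer of the same parity as $\alpha$. Then $I=\{\alpha\}$ is tame.*

*Proof.* The algebra $V_I$ is a Heisenberg algebra tensored with a vacuum module $V$ for $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$. By the Gorelik–Kac criterion [GK, §0.2], the hypothesis says exactly that $V$ is simple. All complexes below are finite-dimensional in each depth and energy.

*Vanishing in degrees $\ge2$.* Since $V$ is simple, it is isomorphic to its graded dual twisted by $xz^m\mapsto xz^{-m}$. So $H^j(\mathfrak n_I[z],V)$ is the graded dual of $H_j(\mathfrak n_I[z^{-1}],V)$. As $V$ is free over $U(z^{-1}\mathfrak n_I[z^{-1}])$, the latter equals
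$$H_j\bigl(\mathfrak n_I,\ V/z^{-1}\mathfrak n_I[z^{-1}]V\bigr).$$
This vanishes for $j\ge2$, because $U(\mathfrak n_I)=\mathbb C[e_\alpha]$ in both cases.

Filter $V\otimes\mathrm{Gh}(\mathfrak n_I)$ by the number $b$ of factors of cohomological degree $-1$. The first page of the spectral sequence consists of the groups
$$H^j\bigl(\mathfrak n_I[z],\ V\otimes\Lambda^b(\mathfrak n_I[z^{\pm1}]/\mathfrak n_I[z])\bigr),$$
placed in degree $j-b$. The root grading filters the exterior power with trivial quotients. So these groups vanish for $j\ge2$. Hence $H_I^j=0$ for $j\ge2$.

*Degree zero.* Consider a degree zero cocycle of $E_I^\emptyset$ of nonzero depth. Its symbol is an $\mathfrak n_I[z]$-invariant function on $(\mathfrak h\oplus\mathfrak n_I)_\infty$ that vanishes on $\mathfrak h_\infty$. The action map $N_I\times\mathfrak h\to\mathfrak h\oplus\mathfrak n_I$ is generically étale, so pullback on arc spaces is injective, as in §2. The symbol is therefore zero. Thus $H_I^0=\pi$.

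*Euler characteristic.* Let $y$ record the height. For each positive root $\beta$, the contributions of $\hat e_{-\beta}$ and $\varphi^\beta$ cancel, except for the energy zero mode of $\varphi^\beta$. So the Euler characteristic of $E_I^\emptyset$ is the character of $\pi$ times $1-y$ for $\mathfrak{sl}_2$, and times $(1-y^2)/(1+y)=1-y$ for $\mathfrak{osp}(1|2)$. It follows that $H_I^1$ lies in height one. ∎

**Proof of Theorem B.** Suppose there is a covering family $\mathcal I$ whose members are each tame or contained in $\Pi_0$. For tame $I$, Lemmas 3 and 4 give $\omega(K)\subset\mathcal W'_I$. For $I\subset\Pi_0$, we have $\omega(B)=\mathcal W'_{\Pi_0}\subset\mathcal W'_I$. Theorem A(2) then gives $K\subset\mu(\mathcal W)$, and so $K=\mu(\mathcal W)$.

We now exhibit such a family in each case.

(a) Take $\mathcal I=\{\Pi\}$ and apply Lemma 5.

(b) Take the singletons. Isotropic singletons are tame by Lemma 5, since $c$ vanishes on their multiples. The others lie in $\Pi_0$ or are tame by Lemma 6.

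(c) Take the singletons, together with the isotropic pairs $\{\alpha,\alpha'\}$ whose sum $\beta$ is a simple root of $\mathfrak g_{\bar0}$. Lemma 5 applies, because
$$c(m\alpha)=\tfrac12m(m-1)(\alpha,\alpha),\qquad c(m\alpha+m'\alpha')=\tfrac12mm'(\beta,\beta).$$

Finally, suppose that $V^k(\mathfrak g)$ is simple. We use the criteria of [GK, §0.2] and [HR, Theorem 0.1].

* For a Lie algebra, simplicity means $t_\alpha\notin\mathbb Q_{\ge0}\setminus\{\frac1{2m}:m\ge1\}$ for a short root $\alpha$. This implies the same condition for long roots, so (b) holds.
* For $\mathfrak{osp}(1|2n)$, it means $t_\alpha\notin\mathbb Q_{\ge0}\setminus\{\frac1{2m+1}:m\ge0\}$ for an odd root $\alpha$. The even elements of $\Pi$ have twice the norm of $\alpha$, so (b) holds.
* In all other cases, it means $t_\alpha\notin\mathbb Q_{\ge0}$ for every even root $\alpha$.

In the last situation, every choice of $\Pi$ for $\mathfrak{sl}(n|1)$ or $\mathfrak{osp}(2|2n)$ satisfies the root condition in (c). The remaining algebras, apart from the excluded $D(2,1;\sigma)$, admit a normalization with rational inner products and have even roots of both signs. For them $t\notin\mathbb Q$, and (a) holds. ∎

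## 6. The centre at the critical level

We first compute Miura maps on arbitrary cocycles. For any $I$, $J$ and $A$ as in §3, define a linear map $\Theta:C_I^J\to V_J\otimes A$ in three steps:

1. Take the vacuum component in $\mathrm{Gh}(\mathfrak m)$.
2. Take coinvariants of $V_I\otimes A$ for the diagonal action of $z^{-1}\mathfrak m[z^{-1}]$. By PBW, these form $U(z^{-1}(\mathfrak l_I\cap\mathfrak p_J^-)[z^{-1}])\otimes A$.
3. Apply the projection $\mathfrak l_I\cap\mathfrak p_J^-\to\mathfrak l_J$.

The ghost vacuum component of a coboundary is a sum of vectors $(e_\alpha+a(e_\alpha))_{(-n)}w$ with $n\ge1$. So $\Theta$ kills coboundaries. Negative modes of ghost currents raise the ghost energy, so $\Theta$ agrees with the Miura projection on the degree zero part of $E_I^J\otimes A$. By (F1), $\Theta$ computes the Miura image of every degree zero cocycle.

**Proof of Theorem C.** Take $f=0$ and the trivial grading. Then $\mathcal W=B=V_\Pi$, and Theorem A(2) says that $\omega(V_\Pi)=\bigcap_{I\in\mathcal I}\mathcal W'_I$ in $\pi\otimes D$.

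Since $\mathfrak g\ne\mathfrak{psl}(n|n)$, the simple roots are linearly independent on $\mathfrak h$. So every $v\in\mathfrak z_I$ has depth zero. A PBW monomial of $v$ that contains a root vector therefore contains a negative one. The vector $v\otimes1\otimes1$ is a cocycle in $C_I^\emptyset$, and $\Theta$ sends it to $\mathrm{hc}(v)\otimes1$.

Thus $\mathrm{hc}(\mathfrak z_I)\otimes1\subset\mathcal W'_I$. For $v\in\mathfrak z_\Pi$ we have $\rho(v)=v\otimes1$, so $\omega(v)=\mathrm{hc}(v)\otimes1$. In particular $\mathrm{hc}$ is an injective homomorphism on $\mathfrak z_\Pi$.

Let $F\in\bigcap_{I\in\mathcal I}\mathrm{hc}(\mathfrak z_I)$. By Theorem A(2), $F\otimes1=\omega(v)$ for some $v\in V_\Pi$. At $t=0$ the algebra $\pi$ is central in $\pi\otimes D$. As $\omega$ is injective, $v$ is central. Hence $F=\mathrm{hc}(v)\in\mathrm{hc}(\mathfrak z_\Pi)$.

Conversely, let $v\in\mathfrak z_\Pi$ and $I\subset\Pi$. Consider $C_\Pi^I$ with $A=\mathbb C$ and $a=0$. The class of $v$ is central in its cohomology and has depth zero. By (F1), the part of that cohomology with depth in $\mathbb Z^I$ is $V_I$. So $v_I=\Theta(v)$ lies in $\mathfrak z_I$. The definition of $\Theta$ gives $\mathrm{hc}(v_I)=\mathrm{hc}(v)$. ∎

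**The case $\mathfrak{gl}(m|n)$.** For the standard Borel subalgebra, the singletons form a covering family. Put $s_j=1$ for $j\le m$ and $s_j=-1$ for $j>m$, and set $u_j=s_jE_{jj}$. Let $R_i\subset\pi$ be the differential subalgebra generated by the $u_j$ with $j\ne i,i+1$ and by the coefficients of the pseudo-differential operator
$$(\partial+u_{i+1})^{s_{i+1}}(\partial+u_i)^{s_i}.$$
With our ordering convention, the known results for $\mathfrak{gl}_2$ [FF] and $\mathfrak{gl}(1|1)$ [MM, AFN] say that $\mathrm{hc}(\mathfrak z_{\{i\}})=R_i$. Theorem C therefore gives, for all $m$ and $n$,
$$\mathfrak z\bigl(\widehat{\mathfrak{gl}}(m|n)\bigr)\cong\bigcap_{i=1}^{m+n-1}R_i .$$
This characterizes the centre. It does not settle the Molev–Ragoucy conjecture on its generators.
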